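\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\E}{\mathbb{E}}

\title{A Tight Bound for the Multicolor Ramsey Numbers of Complete Multipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r(K_h(t);q)$ be the least $N$ such that every $q$-coloring of the edges of $K_N$ contains a monochromatic complete $h$-partite graph with $t$ vertices in each part. For $h\ge3$ and large $t$, this number was known to lie between $q^{\Omega(ht)}$ and $q^{qht}$. Gir\~ao, Hunter and Wigderson conjectured that for $h=3$ it is at most $q^{O(t)}$. We prove that the dependence on $q$ is polynomial for every $h$, and we determine the order of the exponent: for $q\ge h^2$ and $t$ large enough,
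$$
r(K_h(t);q)=q^{\Theta(h^2t)}\;,
$$
with absolute implied constants. Thus the random coloring misses the truth by a factor of order $h$ in the exponent. For smaller $q$ we determine the exponent up to a factor of $O(\log q)$. The lower bound comes from a Gaussian threshold graph that resembles the tensor power construction of Shapira and Yuster. The upper bound combines an iterative construction of the blow-up with a Kelley--Meka-type positivity argument.
\end{abstract}

\section{Introduction}\label{intro}

By Ramsey's Theorem, for every graph $F$ and every $q\ge2$ there is a least integer $r(F;q)$ such that any $q$-coloring of the edges of the complete graph on $r(F;q)$ vertices contains a monochromatic copy of $F$. If $F$ has $k$ vertices, the argument of Erd\H{o}s and Szekeres \cite{ES} gives
\begin{equation}\label{ESbound}
r(F;q)\le q^{qk}\;.
\end{equation}
For cliques this is not far from the truth, since products of random colorings show that $r(K_k;q)\ge 2^{\Omega(qk)}$ \cite{Er,Lef}. Bipartite graphs behave very differently: $r(K_{t,t};q)=q^{\Theta(t)}$ (see Chung and Graham \cite{CG}). Between these two extremes lies the graph $K_h(t)$, the $t$-blow-up of $K_h$, which consists of $h$ disjoint sets of size $t$ and all the edges joining different sets. How does $r(K_h(t);q)$ grow when $t$ is large?

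A uniformly random coloring gives $r(K_h(t);q)\ge q^{\Omega(ht)}$. The better lower bounds for cliques \cite{CF,Lef,Saw,Wig} do not carry over. They are built from blow-ups of smaller colorings, and blowing up a single monochromatic $K_h$ already creates a monochromatic $K_h(t)$. In the other direction, Gir\~ao, Hunter and Wigderson \cite{GHW} proved that if $H$ is triangle-free, then for large $t$ the $t$-blow-up of $H$ has $q$-color Ramsey number at most $q^{\Lambda_Ht}$, where $\Lambda_H$ does not depend on $q$. They raised the problem of proving the same for $K_h$, and conjectured that $r(K_3(t);q)\le q^{Ct}$ for an absolute constant $C$ and all large $t$. As far as we know, for no $h\ge3$ has (\ref{ESbound}) been improved by more than a constant factor in the exponent. Our first result proves the conjecture for every $h$, with a quadratic dependence on $h$.

\begin{theo}\label{theomain}
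For every $h,q\ge2$ and every $t>t_0(h,q)$ we have
$$
r(K_h(t);q)\le q^{50000\,h^2t}\;.
$$
\end{theo}

Some lower bound on $t$ is needed, since $r(K_3;q)>2^q$. We have not tried to optimize the constants. One might expect that, as in the bipartite case, the random coloring gives the right exponent, so that $h^2$ could be replaced by $h$. The next proposition shows that it cannot.

\begin{prop}\label{proplower}
There is an absolute constant $c>0$ such that for every $h,q\ge2$ and every $t>t_0(h,q)$ we have
$$
r(K_h(t);q)\ge (1+q/h)^{c\,h^2t}\;.
$$
\end{prop}

If $q\ge h^2$ then $1+q/h\ge\sqrt q$, so the two bounds match. Moreover, every $n$-vertex graph of chromatic number $h$ is a subgraph of $K_{2h}(\lceil n/h\rceil)$, as one sees by cutting its color classes into pieces of size at most $\lceil n/h\rceil$. This gives the following, where the implied constants are absolute.

\begin{coro}
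For every $h\ge2$, $q\ge h^2$ and $t>t_0(h,q)$ we have
$$
r(K_h(t);q)=q^{\Theta(h^2t)}\;.
$$
For $n>n_0(h,q)$, the maximum of $r(F;q)$ over all $n$-vertex graphs $F$ of chromatic number $h$ is $q^{\Theta(hn)}$.
\end{coro}

The same holds for $q\ge h^{1+\alpha}$ with any fixed $\alpha>0$. For arbitrary $h$ and $q$, our results and (\ref{ESbound}) give
$$
\Omega\big(\min\{h,q\}\cdot ht\big)\;\le\;\log r(K_h(t);q)\;\le\; O\big(\min\{h,q\}\cdot ht\log q\big)\;.
$$
We do not close this gap when $q$ is large and at most $h^{1+o(1)}$. For $q\le h$ it is the same factor of $\log q$ that separates the two bounds for cliques quoted above.

Theorem \ref{theomain} is related to a theorem of Nikiforov \cite{N}, by which an $n$-vertex graph of $K_h$-density $\gamma$ contains $K_h(t)$ with $t=\Omega_{h,\gamma}(\log n)$. The dependence on $\gamma$ was improved in \cite{RS,FLW}, and most recently by Fox, Wigderson and Zhou \cite{FWZ}, who obtained $t\ge\gamma^{1/2+o(1)}\log n$. In our setting $\gamma$ is about $q^{-\binom h2}$, so these bounds do not improve on (\ref{ESbound}).

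\paragraph{Proof overview:}
Our construction resembles the one in the recent tight Erd\H{o}s--Stone bound of Shapira and Yuster \cite{SY}. They showed that the random graph is not the best way to avoid $K_h(t)$. They label the vertices by random strings and join two vertices if their strings differ in every coordinate. A copy of $K_h(t)$ must then separate its parts in each coordinate, and the probabilities of these events multiply. This gains a factor of $\log h$ over the random graph.

Their graph cannot be used directly for a Ramsey problem, since fixing one coordinate gives a huge clique in its complement. In our graph the strings disagree only on average: the coordinates are Gaussian, and two vertices are joined if the inner product of their strings is sufficiently negative. This removes the large cliques from the complement, and it also raises the gain from $\log h$ to $h$. We use $q-1$ independent graphs of this kind and give the last color to the uncovered pairs, in the manner of \cite{AR,CF,Saw,Wig}. High-dimensional geometric graphs were used for two-color clique Ramsey numbers by Ma, Shen and Xie \cite{MSX}. The details are in Section \ref{SecLower}.

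The proof of Theorem \ref{theomain} shares a feature with the other half of \cite{SY}: to avoid a loss exponential in $h$, each part of the blow-up must be built at the price of a factor of only $1+O(1/h)$. In \cite{SY} the graph is almost complete and a skewed K\"ov\'ari--S\'os--Tur\'an lemma achieves this. A color class is sparse, so we need a different mechanism. As in \cite{FWZ}, we add one vertex at a time, and after each step we pass to subsets that optimize a trade-off between density and size. We show that to first order only triangles contribute to the loss in a step. Their contribution is bounded using the positivity and decoupling ideas of Kelley and Meka \cite{KM}; see \cite{FHHK,KLM} for versions for graphs, and \cite{Bal} for a related use of positivity in Ramsey theory. This occupies Section \ref{SecUpper}. All logarithms are natural.

\paragraph{Declaration of AI usage:} This note, including its proofs, was written by an AI model.

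\section{Proof of Theorem \ref{theomain}}\label{SecUpper}

Fix an even integer $s\ge4$, a graph $G$, disjoint vertex sets $V_1,\ldots,V_s$ of $G$, and a small $\eta>0$. A {\em box} is a product $U=U_1\times\cdots\times U_s$ of nonempty sets $U_i\subseteq V_i$. Its {\em density} $d(U)$ is the fraction of its $s$-tuples that form cliques, and its {\em cost} is
$$
\Phi(U)=\log\frac1{d(U)}+\eta\sum_{i=1}^s\log\frac{|V_i|}{|U_i|}\;\in[0,\infty]\;.
$$
Call $U$ {\em minimal} if $\Phi(U)<\infty$ and $\Phi(A)\ge\Phi(U)$ for every box $A\subseteq U$. Every box of finite cost contains a minimal box of no larger cost.

Until the end of Lemma \ref{step}, $U$ is a minimal box with $d(U)\ge 2/M$, the number $\eta$ is sufficiently small in terms of $s$ and $M$, and the constants in $O(\cdot)$ depend only on $s$ and $M$.

Let $\nu$ be the uniform distribution on the cliques in $U$, and let $\nu_i$ and $\nu_{ij}$ be its marginals on $U_i$ and on $U_i\times U_j$. By the definition of $\Phi$, every box $A\subseteq U$ satisfies
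\begin{equation}\label{box}
\nu(A)=e^{\Phi(U)-\Phi(A)}\prod_{i=1}^s\left(\frac{|A_i|}{|U_i|}\right)^{1-\eta}\;.
\end{equation}
Removing one vertex $x$ from $U_i$ and using minimality, we get $1-\nu_i(x)\le(1-1/|U_i|)^{1-\eta}$. Hence
\begin{equation}\label{mindeg}
\nu_i(x)\ge\frac{1-\eta}{|U_i|}\ge\frac{e^{-2\eta}}{|U_i|}\qquad\mbox{for every }x\in U_i\;.
\end{equation}
In all expectations below, a variable ranging over $U_i$ has distribution $\nu_i$, and different variables are independent. For $i\ne j$ put
$$
\tau(y_1,\ldots,y_s)=\frac{\nu(y_1,\ldots,y_s)}{\nu_1(y_1)\cdots\nu_s(y_s)}\;,\qquad f_{ij}(x,y)=\frac{\nu_{ij}(x,y)}{\nu_i(x)\nu_j(y)}\;,\qquad F_{ij}=f_{ij}-1\;.
$$
By (\ref{mindeg}) we have $\tau\le2/d(U)\le M$. The function $f_{ij}$ is the average of $\tau$ over the other $s-2$ variables. So it takes values in $[0,M]$, has mean $1$ in each of its two variables separately, and vanishes on non-edges. Let
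$$
\ell_{ij}=2+\E[f_{ij}\log f_{ij}]\;,
$$
and note that $2\le\ell_{ij}=O(1)$. For a function $u:U_i\to[0,M]$ define
$$
\|u\|=e^{2\eta}\int_0^\infty\nu_i(u>z)^{1-\eta}\,dz\;,\qquad \kappa(u)=1+\E[u\log(1+u)]\;.
$$
For $y\in U_j$ write $\kappa_{ij}(y)=\kappa(f_{ij}(\cdot,y))$. Then $1\le\kappa_{ij}(y)=O(1)$. Since $u\log(1+u)\le1+u\log u$, we also have $\E[\kappa_{ij}]\le\ell_{ij}$.

We begin by extending (\ref{box}) from sets to functions. By minimality, the hypothesis of the next lemma always holds with $\Delta=0$.

\begin{lemma}\label{spread}
Let $I\subseteq[s]$ and let $u_i:U_i\to[0,M]$ for $i\in I$. Suppose that $\Phi(A)\ge\Phi(U)+\Delta$ for every box $A\subseteq U$ such that $u_i$ is positive on $A_i$ for all $i\in I$. Then
$$
\E\Big[\tau(y_1,\ldots,y_s)\prod_{i\in I}u_i(y_i)\Big]\le e^{-\Delta}\prod_{i\in I}\|u_i\|\;.
$$
Moreover, if $u:U_i\to[0,M]$ has mean $1$, then $\|u\|\le e^{5\eta\kappa(u)}$.
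\end{lemma}

\paragraph{Proof:}
Given $z_i>0$ for $i\in I$, let $A_i=\{u_i>z_i\}$ for $i\in I$ and $A_i=U_i$ otherwise. By (\ref{box}) and (\ref{mindeg}),
$$
\nu(A_1\times\cdots\times A_s)\le e^{-\Delta}\prod_{i\in I}e^{2\eta}\,\nu_i(u_i>z_i)^{1-\eta}\;.
$$
Integrating over the $z_i$ gives the first assertion.

For the second, the weighted AM-GM inequality for $a\ge0$ and $(1+z)^{-2}$ gives
$a^{1-\eta}\le(1+z)^{2\eta}a+\eta(1+z)^{2\eta-2}$. Taking $a=\nu_i(u>z)$ and integrating over $z$, we get
$$
e^{-2\eta}\|u\|\le\E\big[u(1+u)^{2\eta}\big]+\frac{\eta}{1-2\eta}\le1+3\eta\,\E[u\log(1+u)]+3\eta=1+3\eta\kappa(u)\;.
$$
The second inequality holds because $u\le M$ and $\eta$ is small. As $\kappa(u)\ge1$, the assertion follows. $\qed$

\bigskip

Next we show that the functions $f_{ij}$ are quasirandom. For $y,y'\in U_j$, and for a nonempty set $J\subseteq[s]\setminus\{i\}$, define
$$
R_{ij}(y,y')=\E_x\big[F_{ij}(x,y)F_{ij}(x,y')\big]\;,\qquad
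\psi_{i,J}\big((y_j)_{j\in J}\big)=\E_x\prod_{j\in J}F_{ij}(x,y_j)\;,
$$
where $x$ ranges over $U_i$. Fix an even integer $m$ with $1/(4\eta)\le m\le1/(2\eta)$.

\begin{lemma}\label{quasi}
The following hold.
\begin{enumerate}
\item[(i)] $\E_{y'}\big[(1+R_{ij}(y,y'))^m\big]\le2e^{4\kappa_{ij}(y)}$ for every $i\ne j$ and $y\in U_j$.
\item[(ii)] $\E[\psi_{i,J}^2]=O(\eta^{|J|})$ for every $i$ and $J$ as above.
\item[(iii)] $\sum_{i<j}\ell_{ij}\le\Phi(U)+s^2$.
\end{enumerate}
\end{lemma}

\paragraph{Proof:}
For (i), fix $y$ and write $\kappa=\kappa_{ij}(y)$. Note that $1+R_{ij}(y,y')=\E_x[f_{ij}(x,y)f_{ij}(x,y')]\ge0$. Let $Y(y')=e^{-7\kappa}(1+R_{ij}(y,y'))^{1/\eta}$, and for $w>0$ let $B=\{Y>w\}$. Applying Lemma \ref{spread} to the two functions $f_{ij}(\cdot,y)$ and $1_B$ gives
$$
e^{7\eta\kappa}w^\eta\,\nu_j(B)\le\E_{y'}\big[(1+R_{ij}(y,y'))1_B(y')\big]\le e^{5\eta\kappa}\cdot e^{2\eta}\nu_j(B)^{1-\eta}\;.
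$$
Thus $\nu_j(Y>w)\le1/w$, and so $\E[\max\{1,Y\}^{1/2}]\le1+\int_1^\infty w^{-2}dw=2$. Since $\eta m\le1/2$, we have $(1+R_{ij}(y,y'))^m\le e^{4\kappa}\max\{1,Y(y')\}^{1/2}$, and (i) follows.

For (ii), observe that $\E[R_{ij}^p]\ge0$ for every integer $p\ge1$, because it is the squared length of the vector $\E_y[F_{ij}(\cdot,y)^{\otimes p}]$. By (i) we have $\E[(1+R_{ij})^m]=O(1)$. All terms in the binomial expansion of this expectation are nonnegative, so $\binom ms\E[R_{ij}^s]=O(1)$. As $s$ is even, we conclude that
\begin{equation}\label{moment}
\E\big[|R_{ij}|^s\big]^{1/s}=O(\eta)\qquad\mbox{for all }i\ne j\;.
\end{equation}
Now $\E[\psi_{i,J}^2]=\E_{x,x'}\prod_{j\in J}R_{ji}(x,x')$, so (ii) follows from (\ref{moment}) and H\"older's inequality.

For (iii), two applications of the Cauchy--Schwarz inequality show that any functions $a,b$ with values in $[0,1]$ satisfy
$$
\big|\E[F_{ij}(x,y)a(x)b(y)]\big|\le\E[R_{ij}^2]^{1/4}=O(\eta^{1/2})\;.
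$$
Let $P=\prod_{i<j}f_{ij}(y_i,y_j)$, and replace its factors by $1$ one at a time. When $f_{ij}$ is replaced, each remaining factor is bounded by $M$ and depends on at most one of $y_i,y_j$. So each replacement changes the expectation by $O(\eta^{1/2})$, and hence $\E[P]\le2$. By Jensen's inequality, $\E[\tau\log(P/\tau)]\le\log2$. Therefore
$$
\sum_{i<j}\E[f_{ij}\log f_{ij}]=\E[\tau\log P]\le\E[\tau\log\tau]+\log2\le\log\frac4{d(U)}\le\Phi(U)+s\;.
$$
Adding $2\binom s2$ to both sides gives (iii). $\qed$

\bigskip

Minimality says that densities cannot increase much on large subsets. The next lemma turns this into a bound on how much the density between two parts can {\em decrease} inside the neighborhood of a vertex from a third part. It is essential that the constant $16$ is absolute.

\begin{lemma}\label{triangle}
For distinct $i,j,k\in[s]$ we have
$$
\E\big[f_{jk}\,\psi_{i,\{j,k\}}\big]\ge-16\eta(\ell_{ij}+\ell_{ik}+\ell_{jk})-O(\eta^2)\;.
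$$
\end{lemma}

\paragraph{Proof:}
Write $\psi=\psi_{i,\{j,k\}}$ and $\psi_-=\max\{0,-\psi\}$. For $y\in U_j$ and $z\in U_k$ let $a(y)=e^{-4\kappa_{ij}(y)}$ and $b(z)=e^{-4\kappa_{ik}(z)}$. Consider the vectors
$$
\alpha(y)=\big(1,F_{ij}(\cdot,y)\big)\;,\qquad\beta(z)=\big(1,-F_{ik}(\cdot,z)\big)
$$
in $\mathbb R\oplus L^2(\nu_i)$. Their inner product is $1-\psi(y,z)$. The squared length of $\E_y[a(y)\alpha(y)^{\otimes m}]$ equals $\E[a(y)a(y')(1+R_{ij}(y,y'))^m]$, which is at most $2$ by Lemma \ref{quasi}(i), as $a(y')\le1$. The same bound holds for $\E_z[b(z)\beta(z)^{\otimes m}]$. By the Cauchy--Schwarz inequality,
$$
\E\big[a(y)b(z)(1-\psi(y,z))^m\big]\le2\;.
$$
Since $m$ is even, $(1+\psi_-)^m\le1+(1-\psi)^m$. So $Z=a(y)b(z)(1+\psi_-(y,z))^m$ has mean at most $3$. Jensen's inequality gives $\E[f_{jk}\log(Z/f_{jk})]\le\log3$, and thus $\E[f_{jk}\log Z]\le\ell_{jk}$. As $f_{jk}$ has mean $1$ in each variable, this yields
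$$
m\,\E\big[f_{jk}\log(1+\psi_-)\big]\le\ell_{jk}+4\E[\kappa_{ij}]+4\E[\kappa_{ik}]\le4(\ell_{ij}+\ell_{ik}+\ell_{jk})\;.
$$
Finally, $-\psi\le\log(1+\psi_-)+\psi^2$, and $\E[f_{jk}\psi^2]=O(\eta^2)$ by Lemma \ref{quasi}(ii). The lemma follows since $m\ge1/(4\eta)$. $\qed$

\bigskip

We can now carry out one step of the iteration. Below, $N(x)$ is the neighborhood of $x$ in $G$.

\begin{lemma}\label{step}
More than $3s/4$ of the indices $i\in[s]$ have the following property. For every $B\subseteq V_i$ with $|B|\le\eta^2|U_i|$ there are a vertex $x\in U_i\setminus B$ and a box $A\subseteq U$ such that $A_j\subseteq N(x)$ for all $j\ne i$, and
$$
\Phi(A)+s^2\le(1+160\eta)\big(\Phi(U)+s^2\big)\;.
$$
\end{lemma}

\paragraph{Proof:}
Let $L=\sum_{j<k}\ell_{jk}$ and $L_i=\sum_{j\ne i}\ell_{ij}$. Since $\sum_iL_i=2L$, more than $3s/4$ of the indices satisfy $L_i\le8L/s$. Fix such an $i$ and a set $B$ as in the statement. Let $\Delta\ge0$ be the minimum of $\Phi(A)-\Phi(U)$ over all $x\in U_i\setminus B$ and all boxes $A\subseteq U$ with $A_j\subseteq N(x)$ for $j\ne i$. By Lemma \ref{quasi}(iii), it suffices to show that $\Delta\le160\eta L$. For $x\in U_i$ put
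$$
W(x)=\E\Big[\tau(y_1,\ldots,y_s)\prod_{j\ne i}f_{ij}(x,y_j)\Big]\;.
$$
We estimate $\E[W]$ in two ways.

Expanding $f_{ij}=1+F_{ij}$ gives $\E[W]=1+\sum_J\E[\tau\psi_{i,J}]$, where $J$ runs over the nonempty subsets of $[s]\setminus\{i\}$. The terms with $|J|=1$ vanish. Those with $|J|\ge3$ are $O(\eta^{3/2})$, by Lemma \ref{quasi}(ii) and the bound $\tau\le M$. The term with $J=\{j,k\}$ equals $\E[f_{jk}\psi_{i,\{j,k\}}]$. So Lemma \ref{triangle} gives
\begin{equation}\label{Wlow}
\E[W]\ge1-16\eta(sL_i+L)-O(\eta^{3/2})\ge1-144\eta L-O(\eta^{3/2})\;.
\end{equation}

On the other hand, $f_{ij}(x,\cdot)$ has mean $1$ and vanishes outside $N(x)$. Hence for $x\notin B$, Lemma \ref{spread} gives
$$
W(x)\le e^{-\Delta}\exp\Big(5\eta\sum_{j\ne i}\kappa_{ji}(x)\Big)=e^{-\Delta}\Big(1+5\eta\sum_{j\ne i}\kappa_{ji}(x)+O(\eta^2)\Big)\;.
$$
The vertices of $B$ contribute $O(\eta^2)$ to $\E[W]$, because $W\le M^s$ and $\nu_i(B\cap U_i)\le|B|/(d(U)|U_i|)\le M\eta^2$. Since $5L_i\le10L$, we obtain
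\begin{equation}\label{Wup}
\E[W]\le e^{-\Delta}(1+10\eta L)+O(\eta^2)\;.
\end{equation}
By (\ref{Wlow}) and (\ref{Wup}), $e^{-\Delta}\ge1-154\eta L-O(\eta^{3/2})$. As $2\le L=O(1)$ and $\eta$ is small, $\Delta\le160\eta L$. $\qed$

\bigskip

Iterating Lemma \ref{step} gives the density statement behind Theorem \ref{theomain}. We start with $2h$ parts and complete only $h$ of them, which lets us skip the parts that are currently too small or too expensive.

\begin{lemma}\label{lemmamain}
For every $h\ge2$, $0<\gamma\le1$ and $t>t_0(h,\gamma)$ the following holds. Let $V_1,\ldots,V_{2h}$ be disjoint vertex sets in a graph $G$, each of size at least $n$, such that at least a $\gamma$-fraction of the tuples in $V_1\times\cdots\times V_{2h}$ form cliques. If
$$
\log n\ge4000\,t\,\big(\log(1/\gamma)+4h^2\big)\;,
$$
then $G$ contains $K_h(t)$.
\end{lemma}

\paragraph{Proof:}
Set $s=2h$, $\Psi=\log(1/\gamma)+s^2$, $M=2e^{3\Psi}$ and $\eta=1/(160st)$. Since $t$ is large, $\eta$ is small in terms of $s$ and $M$.

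We maintain a minimal box $U$ and sets $B_i\subseteq V_i$ of size at most $t$, such that each vertex of $B_i$ is adjacent to all of $B_j\cup U_j$ whenever $j\ne i$. We also maintain that, with $b=\sum_i|B_i|$,
\begin{equation}\label{invariant}
\Phi(U)+s^2\le(1+160\eta)^b\,\Psi\;.
\end{equation}
At the start all the $B_i$ are empty, and $U$ is a box of least cost. Call an index $i$ {\em full} if $|B_i|=t$. Once $h$ indices are full we have found $K_h(t)$. So suppose that fewer than $s/2$ are.

As $b\le st$, (\ref{invariant}) gives $\Phi(U)\le3\Psi$. In particular $d(U)\ge2/M$, so Lemma \ref{step} applies to $U$. Call $i$ {\em small} if $|U_i|<|V_i|/\sqrt n$. Each small index adds more than $\frac12\eta\log n$ to $\Phi(U)$, so the number of small indices is at most
$$
\frac{6\Psi}{\eta\log n}\le\frac{960\,st\Psi}{4000\,t\Psi}<\frac s4\;.
$$
Hence some index $i$ with the property in Lemma \ref{step} is neither full nor small. For this index $|U_i|\ge\sqrt n\ge e^t$, and so $|B_i|<t\le\eta^2|U_i|$.

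Let $x$ and $A$ be given by Lemma \ref{step} with $B=B_i$. Add $x$ to $B_i$, and replace $U$ by a minimal box inside $A$ of cost at most $\Phi(A)$. The vertex $x$ was in $U_i$, so it is adjacent to every $B_j$ with $j\ne i$. It is adjacent to the new sets $U_j$, $j\ne i$, by the choice of $A$. Also, (\ref{invariant}) still holds. Since $b$ increases at each step, eventually $h$ indices are full. $\qed$

\bigskip

It remains to find a color to which Lemma \ref{lemmamain} applies. For this we quote a lemma of Gir\~ao, Hunter and Wigderson \cite[Section 4]{GHW}, who prove it with an explicit $\delta$. As they point out, the form below also follows from the regularity lemma.

\begin{lemma}[\cite{GHW}]\label{inflation}
For every $s,q\ge2$ there is $\delta=\delta(s,q)>0$ such that the following holds for all $N\ge1/\delta$. In every $q$-coloring of the edges of $K_N$ there are a color and disjoint sets $V_1,\ldots,V_s$, each of size at least $\delta N$, such that at least a $(2q)^{-\binom s2}$-fraction of the tuples in $V_1\times\cdots\times V_s$ form cliques in that color.
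\end{lemma}

\paragraph{Proof of Theorem \ref{theomain}:}
Consider a $q$-coloring of $K_N$ with $N=q^{50000h^2t}$, and apply Lemma \ref{inflation} with $s=2h$. For large $t$, the resulting sets have size at least $n=q^{40000h^2t}$. With $\gamma=(2q)^{-\binom{2h}2}$ we have
$$
\log(1/\gamma)+4h^2\le2h^2\log(2q)+4h^2\le10h^2\log q\;.
$$
So Lemma \ref{lemmamain} gives a copy of $K_h(t)$ in the chosen color. $\qed$

\section{Proof of Proposition \ref{proplower}}\label{SecLower}

Throughout this section $t$ is large in terms of $h$ and $q$. Set
$$
k=ht\;,\qquad\theta=\Big(1+\frac{\log(1+q/h)}{124}\Big)^{1/2}\;,\qquad p=e^{-62\theta^2}\;,\qquad D=\Big\lfloor\frac{\theta^2k^2}{64}\Big\rfloor\;.
$$
Define a random graph $\Gamma$ on $[N]$ as follows. Each vertex $v$ receives a string $x_v\in\mathbb R^D$, all $ND$ coordinates being independent standard Gaussians. Two distinct vertices $u,v$ are adjacent if $\langle x_u,x_v\rangle\le-\theta\sqrt D$.

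Fix disjoint sets $B_1,\ldots,B_h\subseteq[N]$ of size $t$, and call a pair of vertices {\em crossing} if its ends lie in two different sets $B_a$. We will prove that
\begin{align}
\Pr[\mbox{every crossing pair is an edge of }\Gamma]&\le e^{-hD/2}\;,\label{all}\\
\Pr[\mbox{no crossing pair is an edge of }\Gamma]&\le e^{-pk^2/30}\;.\label{none}
\end{align}

Let us first deduce the proposition. Take independent copies $\Gamma_1,\ldots,\Gamma_{q-1}$ of $\Gamma$. Color each pair by the least $i$ for which it is an edge of $\Gamma_i$, and by $q$ if there is no such $i$. There are at most $N^k$ choices of $B_1,\ldots,B_h$, and $hD/2\ge h\theta^2k^2/130$. So by (\ref{all}) and (\ref{none}), the expected number of monochromatic copies of $K_h(t)$ is at most
$$
N^k\left(q\,e^{-h\theta^2k^2/130}+e^{-qpk^2/60}\right)\;.
$$
This is less than $1$ whenever $\log N\le k\cdot\min\{h\theta^2/200,\;qp/100\}$. Write $z=q/h$. Then $\theta^2\ge\log(1+z)/124$, and
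$$
qp=e^{-62}\,h\cdot\frac z{\sqrt{1+z}}\ge e^{-62}\,h\log(1+z)\;.
$$
Thus the proposition holds with $c=e^{-62}/100$.

For the proofs of (\ref{all}) and (\ref{none}), note that if $Y$ is a sum of $r$ squares of independent standard Gaussians, then $\E[e^{Y/4}]=2^{r/2}$. Hence
\begin{equation}\label{chi}
\Pr[Y\ge4r]\le2^{r/2}e^{-r}\le e^{-r/2}\;.
\end{equation}

We start with (\ref{all}). Let $S_a=\sum_{v\in B_a}x_v$. If every crossing pair is an edge, then
$$
0\le\Big|\sum_{a=1}^hS_a\Big|^2\le\sum_{a=1}^h|S_a|^2-h(h-1)t^2\theta\sqrt D\;.
$$
So the parts must be biased in the average coordinate. Indeed, since $(h-1)t\theta\ge k\theta/2\ge4\sqrt D$, we get $\sum_a|S_a|^2/t\ge4hD$. The $hD$ coordinates of the vectors $S_a/\sqrt t$ are independent standard Gaussians, so (\ref{all}) follows from (\ref{chi}).

We turn to (\ref{none}). Let $m=\lfloor h/2\rfloor t\ge k/3$. Let $P$ be the union of $\lfloor h/2\rfloor$ of the sets $B_a$, and $Q$ the union of $\lfloor h/2\rfloor$ others. Then $|P|=|Q|=m$, and all pairs between $P$ and $Q$ are crossing. Let $X$ be the $m\times D$ matrix whose rows are the strings of $P$.

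We use the following standard fact \cite[Theorem II.13]{DS}: if $m\le D$ and $w>0$, then with probability at least $1-2e^{-w^2/2}$ all $m$ singular values of $X$ lie within $\sqrt m+w$ of $\sqrt D$. Take $w=\sqrt D/4$, and note that $m\le D/16$ as $t$ is large. Then with probability at least $1-2e^{-D/32}$, all eigenvalues of $\Sigma=XX^T/D$ lie in $[1/4,9/4]$. Condition on an $X$ with this property.

For $v\in Q$, the vector $Z=Xx_v/\sqrt D$ is a centered Gaussian with covariance $\Sigma$, and $v$ has a neighbor in $P$ exactly when some coordinate of $Z$ is at most $-\theta$. In distribution, $Z=\frac12Z'+Z''$, where $Z'$ is a standard Gaussian vector and $Z''$ is an independent centered Gaussian whose covariance $\Sigma-\frac14I$ has eigenvalues in $[0,2]$. By (\ref{chi}), we have $|Z''|^2\le8m$ with probability at least $1-e^{-m/2}$. In that case at least $m/2$ coordinates of $Z''$ are at most $4$.

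Given $Z''$, each such coordinate of $Z$ is at most $-\theta$ provided that the corresponding coordinate of $Z'$ is at most $-10\theta\le-2\theta-8$. These events are independent, and each has probability at least
$$
\frac1{\sqrt{2\pi}}\int_{10\theta}^{10\theta+1}e^{-y^2/2}\,dy\ge\frac{e^{-121\theta^2/2}}{\sqrt{2\pi}}\ge p\;.
$$
Therefore $v$ has no neighbor in $P$ with probability at most $e^{-m/2}+e^{-pm/2}\le e^{-pm/3}$. Given $X$, these events are independent for the $m$ vertices of $Q$. So the probability in (\ref{none}) is at most
$$
2e^{-D/32}+e^{-pm^2/3}\le3e^{-pk^2/27}\le e^{-pk^2/30}\;,
$$
as required. $\qed$

\end{document}
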